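# Spin partners of $X_b$ in Born–Oppenheimer chiral effective field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Born–Oppenheimer chiral effective field theory (BO$\chi$EFT) was recently applied at leading order to the $1^{++}$ bottomonium sector, where it identifies the state at 10.513 GeV with $X_b$, the molecular counterpart of the $X(3872)$. We extend the theory to the whole spin multiplet, including the complete bottomonium tower and its $D$-wave couplings. For static meson exchange we prove bounds that are independent of the contact term, the regulator radius, the $b$-quark mass and the string-breaking coupling. The tensor force locks the light-quark spin to the molecular axis and quenches the spin splittings. The $2^{++}$ partner of the $X_b$ lies between 0 and 11.0 MeV above it at first order in the $B^*$–$B$ splitting, and at most 13.1 MeV above it to all orders, instead of the customary 46 MeV. The two peaks that CMS finds 10.6 MeV apart are therefore compatible with a molecular doublet. We also bound the $0^{++}$ and $1^{+-}$ masses and show that at least 40% of the two-meson component of the $X_b$ is $D$ wave. If the short-distance interaction is the same in all partial waves, the scenario requires an additional vector state below 10.553 GeV.

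## I. Introduction

Ever since Belle observed the $X(3872)$ [1], its bottom analogue $X_b$ has been sought. Karliner and Rosner pointed out that the state listed as $\chi_{b1}(3P)$ could contain it [2]. The Born–Oppenheimer (BO) approach [3–5] allows this possibility to be studied with string-breaking input from lattice QCD [6].

Zhang, Guo, Hanhart, Nefediev and Pütz [7] combined this input with chiral one-meson exchange (OME) to form BO$\chi$EFT. Their numerical solution at leading order (LO) has four $1^{++}$ bound states. The third, at 10.513 GeV, is 98% hadronic and is identified with the $X_b$. The fourth is a mostly compact state at 10.544 GeV. The calculation is confined to the $1^{++}$ sector, and the three known masses are used to fix two constants and the quark mass. The identification should therefore be tested on other quantum numbers.

The obvious test is the spin-2 partner. CMS resolved two peaks, at 10513.4 and 10524.0 MeV, separated by $(10.60\pm0.66)$ MeV [8]. Heavy-quark spin symmetry usually places the $2^{++}$ partner of a $1^{++}$ molecule about $m_{B^*}-m_B=46$ MeV higher, both in contact theories [9,10] and in the BO treatment of Ref. [5]. On this expectation a molecular $X_b$ leaves the second peak unexplained, and Ref. [7] suggests attributing the whole signal to one state.

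Nonperturbative pions are known from numerical work to shift the spin-2 partner in the charm sector [11]. Spin splittings have also been computed for model BO potentials [12,13]. However, the singular tensor force requires further counterterms outside the $1^{++}$ sector [14], and these are unknown.

In this work we obtain results that do not need those counterterms. OME is attractive in the $\Sigma_g^{+\prime}$ configuration and repulsive in $\Pi_g$. All the adjustable dynamics of the $X_b$ resides in the former, while its leading spin splitting requires an admixture of the latter. This admixture can be bounded in terms of the binding energy and the pion coupling alone.

The dominance of one eigenchannel of the tensor force is familiar from isoscalar nucleon–antinucleon states [15], and rotational $\Sigma$–$\Pi$ mixing from diatomic molecules [16]. Our contribution is to turn this mechanism into quantitative inequalities for the $X_b$ multiplet.

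The paper is organised as follows. The Hamiltonian is set up in Sect. II and the bounds are derived in Sect. III. They are applied to the $X_b$ and compared with earlier calculations and experiment in Sect. IV. We conclude in Sect. V. Appendix A proves the inequality on which the bounds rest. Appendix B gives semiclassical estimates, which are not used in any proof.

## II. BO$\chi$EFT for the spin multiplet

### A. General remarks

We use the meson masses of Ref. [7], so that

$$
m=\tfrac14(m_B+3m_{B^*})=5.3135\ \text{GeV},\qquad \Delta=m_{B^*}-m_B=46\ \text{MeV}. \tag{1}
$$

The $B\bar B^*$ threshold is $M_{\rm th}=2m-\Delta/2=10.604$ GeV, and the $B\bar B$ threshold is at 10.558 GeV.

The Hamiltonian acts on bottomonium and isoscalar $B^{(*)}\bar B^{(*)}$ states and reads

$$
H=H_0+\Delta\,\mathcal W,\qquad \mathcal W=\boldsymbol s_1\cdot\boldsymbol j_1+\boldsymbol s_2\cdot\boldsymbol j_2 . \tag{2}
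$$

Here $\boldsymbol s_i$ and $\boldsymbol j_i$ are the heavy and light spins of the two mesons. The operator $\mathcal W$ produces the physical thresholds [4,5] and vanishes on bottomonium. The operator $H_0$ is independent of the heavy spins, and its two-meson kinetic energy is $p^2/m$. It separates into blocks labelled by parity and by $J_\ell$, where $\boldsymbol J_\ell=\boldsymbol L+\boldsymbol j_\ell$ and $\boldsymbol j_\ell=\boldsymbol j_1+\boldsymbol j_2$. Meson pairs with $j_\ell=0$ form separate blocks.

We specify the theory by three conditions.

1. The two-meson wave functions vanish for $r\le R$, where $R>0$ is arbitrary.
2. For $r>R$, the $\Pi_g$ potential is that of static OME. Any bounded local potential that is more repulsive is also allowed.
3. Bottomonium mixes only with the $\Sigma_g^{+\prime}$ configuration, as BO symmetry demands. The dynamics of this $\Sigma_g^+$ sector, and that of the $j_\ell=0$ pairs, is otherwise arbitrary. We require only that it be time-reversal invariant, bounded below, and have the physical thresholds.

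For a singular potential, a boundary condition at small $r$ takes the place of the contact term [17,18]. Only attractive singular eigenchannels need such a parameter [14]. The contact term of Ref. [7] is thus represented by $R$ and by the freedom in condition 3. Our bounds are uniform in both, so they survive the limit $R\to0$.

Static OME is one of the variants solved in Ref. [7]. There it changes the predicted mass by 1 MeV relative to the calculation with recoil and energy dependence.

### B. OME in the BO basis

In terms of the light-spin Pauli matrices, the static isoscalar potential is

$$
V^{\rm (OME)}=\sum_{\phi=\pi,\eta}I_\phi\frac{g_b^2}{4F_\pi^2}\,(\boldsymbol\sigma_1\cdot\nabla)(\boldsymbol\sigma_2\cdot\nabla)\,Y_\phi ,\qquad Y_\phi=\frac{e^{-m_\phi r}}{4\pi r}, \tag{3}
$$

with $I_\pi=3$ and $I_\eta=1/3$.

On the polarisation vector of the $j_\ell=1$ state, the differential operator acts as $\delta_{ik}\nabla^2-2\nabla_i\nabla_k$. For $r>0$ it gives $m_\phi^2Y_\phi-2Y_\phi''$ for longitudinal polarisation ($\Sigma_g^{+\prime}$) and $m_\phi^2Y_\phi-2Y_\phi'/r$ for transverse polarisation ($\Pi_g$). With $U=mV$, $x_\phi=m_\phi r$ and $a_\phi=I_\phi mg_b^2/(8\pi F_\pi^2)$, we obtain

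$$
U_\Sigma=-\sum_\phi\frac{2a_\phi}{r^3}e^{-x_\phi}\Big(1+\frac{x_\phi}2\Big)^2,\qquad
U_\Pi=\sum_\phi\frac{a_\phi}{r^3}e^{-x_\phi}\Big(1+x_\phi+\frac{x_\phi^2}2\Big). \tag{4}
$$

The derivative of $e^{-x}(1+x+x^2/2)$ is $-x^2e^{-x}/2$, so this function is at least $1-x^3/6$. Hence

$$
U_\Pi\ge0,\qquad U_\Pi\ge\frac a{r^3}-k_0^2,\qquad a=\sum_\phi a_\phi,\qquad k_0^2=\frac16\sum_\phi a_\phi m_\phi^3 . \tag{5}
$$

### C. Coupled channels

The $X_b$ and the $P$-wave bottomonia belong to the block $J_\ell^P=1^+$. Its two-meson states with $L=0$ and $L=2$ are related to the BO states by [3,7]

$$
|\Sigma\rangle=\frac{|S\rangle-\sqrt2|D\rangle}{\sqrt3},\qquad
|\Pi\rangle=\frac{\sqrt2|S\rangle+|D\rangle}{\sqrt3},\qquad
\boldsymbol L^2=\begin{pmatrix}4&-2\sqrt2\\-2\sqrt2&2\end{pmatrix}, \tag{6}
$$

where the matrix refers to the basis $(\Sigma,\Pi)$.

With $\boldsymbol s=\boldsymbol s_1+\boldsymbol s_2$, the spin operator can be written as

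$$
\mathcal W=\tfrac12\,\boldsymbol s\cdot\boldsymbol j_\ell+\tfrac12(\boldsymbol s_1-\boldsymbol s_2)\cdot(\boldsymbol j_1-\boldsymbol j_2). \tag{7}
$$

The second term changes $j_\ell$ and has no matrix elements within the block. In the first term, the projection theorem replaces $\boldsymbol j_\ell$ by $(1-\boldsymbol L^2/4)\boldsymbol J_\ell$. The restriction of $\mathcal W$ to the block is therefore

$$
\frac t2\Big(1-\frac{\boldsymbol L^2}4\Big)=\frac t2\begin{pmatrix}0&1/\sqrt2\\1/\sqrt2&1/2\end{pmatrix}, \tag{8}
$$

where $t=\boldsymbol s\cdot\boldsymbol J_\ell=-2,-1,0,1$ for $J^{PC}=0^{++},1^{++},1^{+-},2^{++}$, respectively.

Let $q$, $u$ and $w$ be the real reduced radial functions of the bottomonium, $\Sigma$ and $\Pi$ components, and put $\chi=(q,u)$. We denote by $h$ the part of $m(H_0-2m)$ that acts within $\chi$. At LO,

$$
h=\begin{pmatrix}\dfrac m{m_b}\Big(-\partial_r^2+\dfrac2{r^2}\Big)+m(2m_b-2m+V_{\bar bb})&m g_\Sigma\\[2mm] m g_\Sigma&-\partial_r^2+\dfrac4{r^2}+U_\Sigma\end{pmatrix}. \tag{9}
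$$

Here $V_{\bar bb}$ is the Cornell potential, and $g_\Sigma$ is $\sqrt3$ times the $S$-wave coupling $g=57$ MeV of Ref. [7]. Equation (9) contains every radial excitation, together with the $D$-wave couplings that Ref. [7] defers to higher orders. The explicit form of $h$ is not used in Sects. III A–D.

We introduce the abbreviations

$$
c=\frac{2\sqrt2}{r^2},\qquad \beta=\frac{m\Delta}{2\sqrt2},\qquad A(\kappa^2)=-\partial_r^2+\frac2{r^2}+U_\Pi+\kappa^2, \tag{10}
$$

and $F_M[\chi]=\langle\chi,h\chi\rangle+m(2m-M)\|\chi\|^2$. By Eqs. (6) and (8), the expectation value of $m(H-M)$ in a state of this block is

$$
Q_t(M)=F_M[\chi]-2\langle w,(c-t\beta)u\rangle+\langle w,A(\kappa_t^2)w\rangle,\qquad \kappa_t^2=m\Big(2m-M+\frac{t\Delta}4\Big). \tag{11}
$$

The complete $1^{++}$ sector has one more channel. It is the $\Pi_g$ state with $J_\ell=L=2$, whose radial function we call $z$. In this sector $\mathcal W+\frac12$ is the projector on $B^*\bar B^*({}^5D_1)$. The components of that state along $(u,w,z)$ are $(-1/\sqrt2,\,1/2,\,1/2)$ [7].

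With $E_B=M_{\rm th}-M$ and $A=A(mE_B)$, the expectation value in the complete sector is then

$$
\begin{aligned}
Q_{1^{++}}(M)={}&F_M[\chi]-2\langle w,(c+\beta)u\rangle-2\beta\langle z,u\rangle\\
&+\langle w,Aw\rangle+\Big\langle z,\Big(A+\frac4{r^2}\Big)z\Big\rangle+\frac{m\Delta}4\|w+z\|^2 .
\end{aligned} \tag{12}
$$

## III. Quenching of the spin splittings

### A. Response of the $\Pi_g$ channel

The $\Sigma\Sigma$ entry of Eq. (8) vanishes, so the leading splitting is controlled by the size of $w$. To bound it, we define

$$
\mathcal D(k)=\frac54+v+\sqrt{\frac{2v}3},\qquad v=3\Big(\frac{ak}2\Big)^{2/3}. \tag{13}
$$

For $b\ge0$, we call a number $\varepsilon>0$ *admissible for* $(\kappa^2,b)$ if

$$
k^2\equiv\kappa^2-k_0^2-\frac b\varepsilon>0\qquad\text{and}\qquad\varepsilon\,\mathcal D(k)>2\sqrt2 . \tag{14}
$$

Appendix A proves the following statement. If $\varepsilon$ is admissible, then for every $R$ and every square-integrable $u$, the function $W=A(\kappa^2)^{-1}(c+b)u$ obeys

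$$
\|W\|^2\le\varepsilon\,\langle u,W\rangle . \tag{15}
$$

By the Cauchy–Schwarz inequality, it follows that

$$
\|W\|\le\varepsilon\|u\|,\qquad 0\le\langle u,W\rangle\le\varepsilon\|u\|^2 . \tag{16}
$$

### B. First order in $\Delta$

Consider a normalised bound state of $H_0$ in the $1^+$ block, with mass $\bar M$ and no accidental degeneracy. Equation (8) gives

$$
M(J^{PC})=\bar M+\frac t2\,\xi\Delta+\mathcal O(\Delta^2),\qquad
\xi=\mathcal P_S-\frac12\mathcal P_D=\sqrt2\langle u,w\rangle+\frac12\|w\|^2, \tag{17}
$$

where $\mathcal P_S$ and $\mathcal P_D$ are the two-meson $S$- and $D$-wave probabilities. The factor $\xi$ is the one that appears in the spin part of the deuteron magnetic moment [19]. The pattern of Ref. [5] corresponds to $\xi=1$.

At $\Delta=0$ the $\Pi$ equation is $w=A(\bar\kappa^2)^{-1}cu$, with $\bar\kappa^2=m(2m-\bar M)$. Let $\varepsilon<\sqrt2$ be admissible for $(\bar\kappa^2,0)$. Equation (16) gives $\langle u,w\rangle\ge0$ and $\rho\equiv\|w\|/\|u\|\le\varepsilon$.

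Now $\|u\|^2+\|w\|^2=1-\mathcal P_{\bar bb}$, where $\mathcal P_{\bar bb}$ is the bottomonium probability. The function $(\sqrt2\rho+\rho^2/2)/(1+\rho^2)$ increases for $\rho<\sqrt2$. Therefore

$$
0\le\xi\le(1-\mathcal P_{\bar bb})\,\frac{\sqrt2\,\varepsilon+\varepsilon^2/2}{1+\varepsilon^2}. \tag{18}
$$

For strong binding the right-hand side decreases as $(a\bar\kappa)^{-2/3}$.

### C. All orders in $\Delta$

Since $\Delta$ is half the binding energy of the $X_b$, a nonperturbative statement is desirable.

Fix $M<M_{\rm th}$ and put $\kappa^2=mE_B$. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2\le\frac12$ be admissible for this $\kappa^2$ and for $b=0,\ \beta/4,\ \beta$, respectively. Choose $\eta\ge\max(\varepsilon_0,\beta/\kappa^2)$ and define

$$
\delta_{0^{++}}=0,\qquad
\delta_{1^{+-}}=\frac{\varepsilon_2/\sqrt2+\eta^2/2}{1+\eta^2}\,\Delta,\qquad
\delta_{2^{++}}=\frac{\sqrt2\,\varepsilon_1+3\eta^2/4}{1+\eta^2}\,\Delta . \tag{19}
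$$

Our main result is the following.

*If $H$ has $n$ levels with $J^{PC}=1^{++}$ at or below $M$, then each of the other three sectors has at least $n$ levels at or below $M+\delta_{J^{PC}}$, provided this mass is below the continuum of that sector.*

The proof constructs trial states for the partners from the exact $1^{++}$ states.

Put $G=A(\kappa^2)^{-1}$. On the span of the $n$ eigenstates we have $Q_{1^{++}}(M)\le0$. A nonzero vector in this span cannot have $\chi=0$, because Eq. (12) would then be positive. The components $\chi$ therefore span an $n$-dimensional space $\mathcal S$.

In Eq. (12) we drop the nonnegative terms containing $4/r^2$ and $\|w+z\|^2$, and then minimise over $w$ and $z$. For every $\chi\in\mathcal S$ this gives

$$
F_M[\chi]\le\langle(c+\beta)u,G(c+\beta)u\rangle+\beta^2\langle u,Gu\rangle . \tag{20}
$$

In the sector labelled by $t$, we take the same $\chi$, set $w=G(c-t\beta)u$, and leave all other channels empty. These states form an $n$-dimensional trial space. Equations (11) and (20) give, for $\delta\ge0$,

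$$
\begin{aligned}
Q_t(M+\delta)\le{}&2(1+t)\beta\langle u,Gcu\rangle+(2-t^2)\beta^2\langle u,Gu\rangle\\
&+m\Big[\frac{2+t}4\Delta-\delta\Big]\,\|G(c-t\beta)u\|^2-m\delta\|u\|^2 .
\end{aligned} \tag{21}
$$

The unknown operator $h$ has dropped out.

Next we bound the norm in the second line. Equation (15) gives $\|Gcu\|^2\le\eta\langle u,Gcu\rangle$, which is equivalent to $\|Gc-\eta/2\|\le\eta/2$. Since $0\le\beta G\le\beta/\kappa^2\le\eta$, we also have $\|\beta G-\eta/2\|\le\eta/2$. Consequently

$$
\|Gc\|\le\eta,\qquad\|G(c-\beta)\|\le\eta . \tag{22}
$$

The square bracket in Eq. (21) is nonnegative for the values in Eq. (19), because $\varepsilon_{1,2}\le\frac12$. The three cases are then as follows.

- For $t=1$, the first line of Eq. (21) equals $4\beta\langle u,G(c+\beta/4)u\rangle$. By Eq. (16) it is at most $\sqrt2\,m\Delta\varepsilon_1\|u\|^2$. Hence $Q_1\le m[\sqrt2\varepsilon_1\Delta+(\frac34\Delta-\delta)\eta^2-\delta]\|u\|^2$, which vanishes at $\delta=\delta_{2^{++}}$.
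- For $t=0$, the first line equals $2\beta\langle u,G(c+\beta)u\rangle$. Hence $Q_0\le m[\varepsilon_2\Delta/\sqrt2+(\frac12\Delta-\delta)\eta^2-\delta]\|u\|^2$, which vanishes at $\delta=\delta_{1^{+-}}$.
- For $t=-2$ and $\delta=0$, the second line vanishes. The first equals $-2\beta\langle u,G(c+\beta)u\rangle\le0$.

In each case $H\le M+\delta$ on an $n$-dimensional space. The min–max principle [20] then bounds the $n$-th level by $M+\delta$, which completes the proof.

The trial states have no component in any other block. The counterterms of those blocks are therefore irrelevant to the bound.

The $2^{++}$ sector also contains the ${}^3F_2$ bottomonia, which have $J_\ell=3$. They cannot account for the levels just found. The operator $\mathcal W$ is a vector with respect to $\boldsymbol J_\ell$ and does not connect $J_\ell=1$ to $J_\ell=3$, so trial spaces from the two blocks can be added. The $n$ levels thus come in addition to those that the $J_\ell=3$ block alone has below $M+\delta$.

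### D. Component probabilities

The same inequality constrains the physical $1^{++}$ state. Put $A'=A(mE_B+m\Delta/4)$. Varying Eq. (12) gives

$$
A'w=(c+\beta)u-\frac{m\Delta}4z,\qquad\Big(A'+\frac4{r^2}\Big)z=\beta u-\frac{m\Delta}4w . \tag{23}
$$

Let $\varepsilon'$ be admissible for $(mE_B+m\Delta/4,\ \beta)$, and set $\lambda=\Delta/(4E_B+\Delta)$. Both operators on the left are bounded below by $mE_B+m\Delta/4$. Hence

$$
\|w\|\le\varepsilon'\|u\|+\lambda\|z\|,\qquad \|z\|\le\lambda\big(\sqrt2\|u\|+\|w\|\big),
$$

so that $\|w\|\le\rho_*\|u\|$ with $\rho_*=(\varepsilon'+\sqrt2\lambda^2)/(1-\lambda^2)$.

Equation (6) gives $\mathcal P_S=\|u+\sqrt2w\|^2/3$, and $\mathcal P_S+\mathcal P_D\ge\|u\|^2+\|w\|^2$. For $\rho_*<\sqrt2$ we conclude that

$$
\frac{\mathcal P_S}{\mathcal P_S+\mathcal P_D}\le\frac{(1+\sqrt2\rho_*)^2}{3(1+\rho_*^2)} . \tag{24}
$$

### E. Negative-parity partners

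In this subsection only, we make a further assumption. We take $R$ and the local $\Sigma_g^+$ potentials to be the same in every partial wave. This is natural in a BO description, but it does not follow from hadronic power counting, which would allow an independent $P$-wave counterterm.

The block $J_\ell^P=0^-$ contains $S$-wave bottomonium and a pure $\Sigma_g^{+\prime}$ pair with $L=1$. It gives $J^{PC}=0^{-+}$ and $1^{--}$, and the restriction of $\mathcal W$ to it vanishes. Its Hamiltonian is Eq. (9) with the centrifugal coefficients $(2,4)$ replaced by $(0,2)$. For $\chi\in\mathcal S$, the expectation value of $m(H-M-\delta)$ is thus at most

$$
F_M[\chi]-\int dr\,\Big(\frac2{r^2}+m\delta\Big)u^2 . \tag{25}
$$

Hardy's inequality, $-\partial_r^2\ge1/(4r^2)$, gives $A\ge\mathcal U\equiv9/(4r^2)+U_\Pi+\kappa^2$, and hence $G\le1/\mathcal U$. Equation (20) then implies

$$
F_M[\chi]\le\int dr\,\Big[\frac2{r^2}\,\frac{4/r^2+m\Delta}{\mathcal U}+\frac{2\beta^2}{\kappa^2}\Big]u^2 . \tag{26}
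$$

It remains to show that $\mathcal U\ge4/r^2+m\Delta$. We use Eq. (5) for the pion alone and put $k^2=m(E_B-\Delta)-a_\pi m_\pi^3/6$. It suffices that

$$
\min_r\Big(\frac{a_\pi}r+k^2r^2\Big)=3\Big(\frac{a_\pi k}2\Big)^{2/3}\ge\frac74 .
$$

With the parameters of Sect. IV A and $E_B\ge49$ MeV, one has $k>0.07$ GeV, and the minimum exceeds 2.6.

Expression (25) is therefore nonpositive for $m\delta=2\beta^2/\kappa^2$. For $E_B\ge49$ MeV, the result of Sect. III C extends to negative parity with

$$
\delta_{0^{-+}}=\delta_{1^{--}}=\frac{\Delta^2}{4E_B}. \tag{27}
$$

As before, $\mathcal W$ does not connect $J_\ell=0$ to $J_\ell=2$. These vector levels are thus additional to those of the block containing the ${}^3D_1$ bottomonia.

## IV. Application to $X_b$

### A. Fixing parameters

We take $g_b=0.56$, $F_\pi=92.2$ MeV, $m_\pi=138$ MeV and $m_\eta=548$ MeV from Ref. [7]. Rounding in the direction that preserves Eq. (5) gives

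$$
a=25.99\ \text{GeV}^{-1},\qquad a_\pi=23.39\ \text{GeV}^{-1},\qquad k_0^2=0.0816\ \text{GeV}^2 . \tag{28}
$$

In addition, $\beta=0.08642$ GeV$^2$.

The remaining input is the level scheme of Ref. [7]: a third $1^{++}$ level at 10.513 GeV ($E_B=91$ MeV) and a fourth at 10.544 GeV ($E_B=60$ MeV). Nothing is fitted. If $R$ is small enough to produce spurious deep levels, they are included in $n$.

All bounds follow by substitution from the admissible values in Table I.

**Table I.** Admissible values of $\varepsilon$. The last column must exceed $2\sqrt2=2.8284$.

| $\kappa^2/m$ (MeV) | $b$ | $\varepsilon$ | $k$ (GeV) | $\mathcal D(k)$ | $\varepsilon\mathcal D(k)$ |
|---|---|---|---|---|---|
| 108 | 0 | 0.164 | 0.702 | 17.30 | 2.837 |
| 102.5 | $\beta$ | 0.246 | 0.334 | 11.54 | 2.840 |
| 91 | 0 | 0.174 | 0.634 | 16.34 | 2.844 |
| 91 | $\beta/4$ | 0.190 | 0.537 | 14.91 | 2.832 |
| 91 | $\beta$ | 0.270 | 0.286 | 10.64 | 2.873 |
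| 60 | 0 | 0.201 | 0.487 | 14.13 | 2.840 |
| 60 | $\beta/4$ | 0.230 | 0.379 | 12.33 | 2.836 |
| 60 | $\beta$ | 0.400 | 0.145 | 7.59 | 3.03 |

### B. Results and discussion

At first order, $\xi\le1$ implies $\bar M\le10.536$ GeV for the $X_b$, that is, $\bar\kappa^2/m\ge91$ MeV. An admissible $\varepsilon$ remains admissible when $\kappa^2$ increases. Equation (18) with $\varepsilon=0.174$ therefore gives $\xi<0.26$, and so $\bar M\le10.519$ GeV. The first row of Table I now applies and gives $\xi\le0.239$. Thus

$$
0\le M(X_{b2})-M(X_b)\le11.0\ \text{MeV}\qquad\text{at first order in }\Delta . \tag{29}
$$

For the bounds to all orders we may take $\eta=0.179$ at $E_B=91$ MeV and $\eta=0.272$ at $E_B=60$ MeV. The results are collected in Table II.

**Table II.** Masses of the spin partners relative to the corresponding $1^{++}$ level, in MeV. The two rows of estimates come from Appendix B and are not bounds.

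| | $0^{++}$ | $1^{+-}$ | $2^{++}$ |
|---|---|---|---|
| Pure $S$-wave molecule, first order | $-23$ | 23 | 46 |
| $X_b$, first order | $[-5.5,\,0]$ | $[0,\,5.5]$ | $[0,\,11.0]$ |
| **$X_b$, all orders** | $\le0$ | $\le9.3$ | $\le13.1$ |
| $X_b$, first-order estimate | $-4$ | 4 | 9 |
| $X_b$, second-order estimate | $-9$ | 3 | 7 |
| Level at 10.544 GeV, all orders | $\le0$ | $\le13.7$ | $\le16.4$ |

The $0^{++}$, $1^{+-}$ and $2^{++}$ partners of the $X_b$ lie no higher than 10.513, 10.523 and 10.527 GeV, respectively. All three are stable against decay to open bottom. The fourth level has bound $0^{++}$ and $1^{+-}$ partners as well. Its $2^{++}$ limit is just above the $B\bar B$ threshold, so a bound state is not guaranteed in that case.

Bottomonium fine structure is absent at LO. A term of order 10 MeV matters for the compact fourth level. For the $X_b$ it enters weighted by $\mathcal P_{\bar bb}$, which is about 2% in Ref. [7].

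For the composition of the $X_b$ we have $\lambda=0.1122$ and $\varepsilon'=0.246$, so $\rho_*<0.268$. Equation (24) yields

$$
\frac{\mathcal P_D}{\mathcal P_S+\mathcal P_D}>0.40 . \tag{30}
$$

A large $D$-wave component is therefore forced by the mass of the state, for every contact term and every $R$.

The quenching is not sensitive to the precise input. Halving the strength of OME gives $\varepsilon=0.237$ in Eq. (18) and raises the limit in Eq. (29) only to 16 MeV.

It also persists if bottomonium couples to the $S$ wave alone, as in Ref. [7]. The $\Pi$ equation then has the extra source $-\sqrt{2/3}\,mgq$. This adds at most $\sqrt{2/3}\,mg\,\mathcal P_{\bar bb}^{1/2}/\bar\kappa^2$ to $\|w\|$. For $\mathcal P_{\bar bb}\le2.5\%$ the addition is at most 0.07, and the limit again becomes 16 MeV.

### C. Comparison with earlier calculations

For static OME, Ref. [7] reports $\mathcal P_{\bar bb}=2\%$ and $\mathcal P_S=50\%$. The ratio in Eq. (30) is then 0.49, in accord with our bound. The semiclassical estimate of Appendix B gives 0.48. This is a useful check, since that calculation uses a momentum cutoff instead of a radial one.

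The splitting found in Ref. [5] is the full $\Delta$ because that state is shallow and treated as an $S$ wave. The model potentials used there are attractive in both $\Pi_g$ and $\Sigma_g^{+\prime}$, so they do not satisfy condition 2.

This comparison also shows where our result could fail in QCD. The two potentials become degenerate as $r\to0$ [3]. In BO$\chi$EFT that region is described by local operators. If the $X_b$ had much of its weight there, the LO description would be inadequate and our bounds need not hold.

### D. The experimental situation

The CMS splitting of $(10.60\pm0.66)$ MeV lies within the range of Eq. (29) and below the all-orders limit. The $X_b$ scenario thus gives no reason to discard the second peak. On the contrary, it requires a $2^{++}$ level below 10.527 GeV in addition to $\chi_{b2}(1P)$, $\chi_{b2}(2P)$ and the $F$-wave states. The peak at 10.524 GeV is the natural candidate.

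Our estimates of 7–9 MeV are 20–40% below the measured value. This is no worse than one expects at LO for a binding momentum of 0.7 GeV. The doublet does not establish the molecular interpretation, however, because unquenched quark models reproduce it too [21].

The vector channel offers a sharper test. Under the assumption of Sect. III E, four $1^{++}$ levels up to 10.544 GeV imply four vector levels below 10.553 GeV, apart from the $D$-wave states. The same count holds for $0^{-+}$. Only three such vectors are known, since $\Upsilon(4S)$ lies at 10.579 GeV. Either a narrow vector has been missed, or the level scheme of Ref. [7] cannot arise from short-distance dynamics of this kind.

An early scan between $\Upsilon(3S)$ and $\Upsilon(4S)$ found no narrow resonance [22]. We have not computed the leptonic width of the additional state and do not claim an exclusion. A more sensitive scan would be informative.

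## V. Conclusions

We have extended LO BO$\chi$EFT from the $1^{++}$ sector to the full multiplet of the $X_b$, with the complete bottomonium tower and its $D$-wave couplings. The repulsive $\Pi_g$ potential yields closed-form bounds that need neither a fit nor the counterterms of the other sectors.

For an $X_b$ at 10.513 GeV, the spin-2 partner lies at most 13.1 MeV higher, which is less than a third of the usual expectation. At least 40% of the two-meson component of the $X_b$ is $D$ wave. The molecular assignment is thereby consistent with both CMS peaks. With a short-distance interaction common to all partial waves, it also predicts an additional narrow vector state.

Three limitations remain. First, the proofs apply to static OME with a radial regulator and do not cover recoil or three-body terms. Second, the bounds beyond first order are one-sided, because the unknown counterterms can lower the partner masses. Third, the mass of the fourth $1^{++}$ level is taken from Ref. [7] and has not been recomputed with the $D$-wave couplings. The positive-parity bounds for the $X_b$ do not depend on that mass.

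## Appendix A: Proof of Eq. (15)

We first show that, for $k>0$ and any $y$ with square-integrable $y$ and $y'$ and with $y(R)=0$,

$$
\int_R^\infty dr\,\Big[y'^2+\Big(\frac1{r^2}+\frac a{r^3}+k^2\Big)y^2\Big]\ge\mathcal D(k)\int_R^\infty dr\,\frac{y^2}{r^2}. \tag{A1}
$$

By density it suffices to treat smooth functions of compact support.

Put $r_0^3=a/(2k^2)$, $r=r_0e^x$ and $y=\sqrt r\,\varphi(x)$. Then $3k^2r_0^2=v$ and $\int dr\,y^2/r^2=\int dx\,\varphi^2$. The left-hand side of Eq. (A1) becomes

$$
\int dx\,\Big[\dot\varphi^2+\Big(\frac54+\frac v3\big(2e^{-x}+e^{2x}\big)\Big)\varphi^2\Big]. \tag{A2}
$$

The potential in this expression satisfies

$$
2e^{-x}+e^{2x}-3=e^{-x}(e^x-1)^2(e^x+2)\ge8\sinh^2(x/2). \tag{A3}
$$

Define $s(x)=2\sqrt{2v/3}\,\sinh(x/2)$. Expression (A2) is then at least $\int dx\,[\dot\varphi^2+(\frac54+v+s^2)\varphi^2]$. Expanding $\int dx\,(\dot\varphi+s\varphi)^2\ge0$ and integrating by parts gives

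$$
\int dx\,(\dot\varphi^2+s^2\varphi^2)\ge\int dx\,\dot s\,\varphi^2\ge\sqrt{\frac{2v}3}\int dx\,\varphi^2 . \tag{A4}
$$

This proves Eq. (A1).

Now let $b>0$ and put $f=(c+b)^{-1/2}$. Both $f$ and $f'$ are bounded on $r\ge R$, and

$$
0\le\frac{f'}f=\frac c{r(c+b)}\le\frac1r . \tag{A5}
$$

By definition $u=f^2A(\kappa^2)W$, with $W(R)=0$. Set $y=fW$. Integrating by parts and using the identity $(f^2W)'W'=y'^2-f'^2W^2$, we obtain

$$
\begin{aligned}
\langle u,W\rangle&=\int dr\,\Big[y'^2+\Big(\frac2{r^2}-\frac{f'^2}{f^2}+U_\Pi+\kappa^2\Big)y^2\Big]\\
&\ge\int dr\,\Big[y'^2+\Big(\frac1{r^2}+\frac a{r^3}+k^2+\frac b\varepsilon\Big)y^2\Big]\\
&\ge\int dr\,\Big[\frac{\mathcal D(k)}{r^2}+\frac b\varepsilon\Big]y^2\\
&\ge\frac1\varepsilon\int dr\,(c+b)\,y^2=\frac{\|W\|^2}\varepsilon .
\end{aligned} \tag{A6}
$$

The second line uses Eqs. (5) and (A5), the third uses Eq. (A1), and the fourth uses Eq. (14).

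Finally, a value of $\varepsilon$ admissible for $b=0$ is also admissible for small $b>0$. Since $W$ depends continuously on $b$, the case $b=0$ follows by taking the limit.

## Appendix B: Semiclassical estimates

The formulae in this appendix are approximations. We neglect the meson masses, the bottomonium admixture, the $j_\ell=0$ interaction, and terms of relative order $(a\bar\kappa)^{-2/3}\approx0.14$.

Then $U_\Sigma=-2a/r^3$ and $U_\Pi=a/r^3$. Inserting $w=\rho(r)u$ in the $\Pi$ equation, with $\rho$ slowly varying, and using the $\Sigma$ equation gives

$$
\rho(r)\simeq\frac{c-t\beta}{U_\Pi-U_\Sigma}=\frac{2\sqrt2\,r-t\beta r^3}{3a}. \tag{B1}
$$

The semiclassical density is proportional to $(2a/r^3-\bar\kappa^2)^{-1/2}$ up to the turning point $r_t=(2a/\bar\kappa^2)^{1/3}$. Its moments are ratios of Euler beta functions,

$$
\langle r^n\rangle=r_t^n\,\frac{B(\frac56+\frac n3,\frac12)}{B(\frac56,\frac12)},\qquad\langle r\rangle=0.813\,r_t,\qquad\langle r^3\rangle=\frac58r_t^3 . \tag{B2}
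$$

At $\Delta=0$ we therefore have

$$
\xi\simeq\sqrt2\langle\rho\rangle=\frac{4\langle r\rangle}{3a}=1.37\,(a\bar\kappa)^{-2/3}, \tag{B3}
$$

with the same power as in the bound (18). For $\bar\kappa^2=0.58$ GeV$^2$ this gives $\xi\simeq0.19$ and $\xi\Delta\simeq8.6$ MeV.

For the physical $1^{++}$ state, $t=-1$ and $\langle\rho\rangle\simeq0.13+0.06=0.19$. Its $S$-wave fraction is $(1+\sqrt2\rho)^2/[3(1+\rho^2)]\simeq0.52$. The $D$-wave fraction is thus 0.48, as quoted in Sect. IV C.

At second order, $\mathcal W$ connects $\Sigma_g^{+\prime}$ to $\Pi_g$ and to the $j_\ell=0$ configuration $\Sigma_u^-$. We denote the summed squared matrix elements by $(n_\Pi,n_u)$. From Eq. (7), they are:

- $(\frac12,\frac14)$ for $s=1$ with heavy-spin projection $\Omega=0$ on the axis;
- $(\frac14,0)$ for $s=1$ with $\Omega=\pm1$;
- $(0,\frac14)$ for $s=0$.

For $s=1$ the probability of $\Omega=0$ is $1,\ 0,\ \frac25$ for $J=0,1,2$. The local energy gaps are $3a/(mr^3)$ and $2a/(mr^3)$, so that

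$$
\delta M^{(2)}\simeq-\frac{5m\Delta^2}{24\bar\kappa^2}\,(2n_\Pi+3n_u). \tag{B4}
$$

This gives about $-7,\ -2,\ -3,\ -4$ MeV for $0^{++},1^{++},1^{+-},2^{++}$, respectively. Adding these shifts to the first-order values yields the second-order estimates in Table II.
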